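\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\e}{\varepsilon}
\newcommand{\ot}{\otimes}
\newcommand{\AuQ}{A_u(Q)}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\newtheorem*{thmnn}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Cohomology of $U_Q^+$ via triangular matrices]{Second cohomology groups of universal unitary quantum groups via triangular matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained computation of the second Hochschild cohomology group, with trivial coefficients, of the universal unitary quantum group $U_Q^+$ for every strictly positive matrix $Q$. All the cocycles needed come from inverting two block triangular matrices, of sizes $3\times 3$ and $4\times 4$.
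\end{abstract}

\maketitle

\section{Introduction}

The Hochschild cohomology of the free orthogonal quantum groups is known thanks to a resolution found by Collins, H\"artel and Thom (\cite{CHT}) and generalised by Bichon (\cite{Bic13}). For the universal unitary quantum groups $U_Q^+$ of Van Daele and Wang (\cite{VDW}), the second cohomology group with trivial coefficients, which enters the classification of quantum L\'evy processes, was determined by Das, Franz, Kula and Skalski. They treated $Q=I$ in \cite{DFKS18}, and in \cite{DFKS23} all $Q$ except those whose spectrum is a three-term geometric progression. Their proof embeds $H^2(U_Q^+)$ into a space of matrices by means of a \emph{defect map}, and then constructs cocycles with prescribed defects. The construction is the hard part. It uses an infinite-dimensional representation coming from $SU_q(2)$, the asymptotics of a three-term recurrence, and a combinatorial choice of triples of eigenvalues avoiding geometric progressions.

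The remaining case was settled by Baraquin, Franz, Gerhold, Kula and Tobolski (\cite[Theorem B]{BFGKT}; see also \cite{Bic24}). They obtain the cohomology in all degrees from a free resolution of the counit, which they derive from the orthogonal one using glued free products and monoidal equivalences of Yetter--Drinfeld categories. For $Q=I$ another resolution, based on Gr\"obner bases, is due to Mang (\cite{Mang}).

In this article we prove the main theorem of \cite{DFKS23}, without the restriction on the spectrum, by elementary matrix algebra.

\begin{thmnn}
For every $d\in\N$ and every strictly positive $Q\in M_d(\C)$,
\[ H^2(U_Q^+)\simeq sl_Q(d):=\{D\in M_d(\C): DQ=QD,\ \Tr(DQ)=\Tr(DQ^{-1})=0\}.\]
\end{thmnn}

The point is that the cohomology does not depend on the involution. Once the involution is forgotten, the relations of $U_Q^+$ become a single equation $\delta(u)=0$, which compares the inverse of $u$ with the inverse of its transpose. The defect of a cocycle measures the failure of this equation in a square-zero extension, and its basic properties follow in a few lines. To produce cocycles it then suffices to write down block triangular matrices which satisfy the equation everywhere except in the upper right corner. The main new ingredient is the $4\times4$ matrix of Proposition \ref{prop:four}, which replaces the analytic and combinatorial parts of \cite{DFKS23}.

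The defect map, the statement of Proposition \ref{prop:inj} and the idea of working with three eigenvalues at a time are due to \cite{DFKS18,DFKS23}, and the cocycles of Proposition \ref{prop:three} are cup products of the kind used in \cite{DFKS18}. Square-zero extensions go back to Hochschild (\cite{Hoch}). Triangular matrices modulo their corner appear in Dwyer's description of Massey products (\cite{Dwyer}), and a related triangular criterion for coboundaries is \cite[Lemma 5.4]{BFG}. No result of these papers is assumed below.

Section \ref{sec:prelim} rewrites the defining relations and recalls square-zero extensions. In Section \ref{sec:main} we show that the defect map embeds $H^2(U_Q^+)$ into $sl_Q(d)$, construct the cocycles, and deduce the theorem.

\section{Preliminaries}\label{sec:prelim}

Algebras are complex and unital. Homomorphisms are unital, but need not preserve an involution. Linear maps are applied to matrices entrywise, $X^t$ is the transpose of a matrix $X$, and $\Tr X$ is the sum of its diagonal entries. The matrix units of $M_d(\C)$ are denoted by $E_{jk}$.

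\subsection*{Universal unitary quantum groups}

Let $Q\in M_d(\C)$ be strictly positive. The $^*$-algebra $A=\AuQ$ of the quantum group $U_Q^+$ is generated by the entries of $u=(u_{jk})_{j,k=1}^d$ subject to the relations
\begin{equation}\label{eq:rel}
uu^*=I=u^*u,\qquad u^tQ\bar u=Q,\qquad \bar uQ^{-1}u^t=Q^{-1},
\end{equation}
where $\bar u=(u_{jk}^*)_{j,k=1}^d$ and $u^*=\bar u^{\,t}$. Its counit is the character $\e$ with $\e(u)=I$.

Rescaling $Q$ changes neither $A$ nor $sl_Q(d)$. If $W\in M_d(\C)$ is unitary, the substitution $u\mapsto W^tu\overline W$ turns \eqref{eq:rel} into the relations for $W^*QW$ and preserves $\e$, while $sl_{W^*QW}(d)=W^*sl_Q(d)W$. We may therefore assume from now on that
\[ Q=\diag(Q_1,\ldots,Q_d),\qquad Q_1=1,\]
and that the first $n$ entries $Q_1,\ldots,Q_n$ list each eigenvalue of $Q$ exactly once.

Let $B$ be an algebra. Call $U\in M_d(B)$ \emph{bi-invertible} if both $U$ and $U^t$ are invertible, and in that case put
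\[ U^\sharp=\big((U^t)^{-1}\big)^t,\qquad \delta(U)=QU^\sharp Q^{-1}-U^{-1}.\]
Any homomorphism $\varphi$ defined on $B$ preserves bi-invertibility, and $\delta(\varphi(U))=\varphi(\delta(U))$.

\begin{lemma}\label{lem:univ}
The map $\varphi\mapsto\varphi(u)$ is a bijection from the homomorphisms $A\to B$ onto the bi-invertible matrices $U\in M_d(B)$ with $\delta(U)=0$.
\end{lemma}

\begin{proof}
Each relation in \eqref{eq:rel} equates self-adjoint matrices. Hence \eqref{eq:rel} also presents $A$ as an algebra without involution, on the $2d^2$ entries of $u$ and $\bar u$. The first relation says that $u$ has the inverse $u^*$. The other two say that $u^t$ has the inverse $Q\bar uQ^{-1}$, that is, $u^\sharp=Q^{-1}u^*Q$.
\end{proof}

Viewed in this way, $A$ is one of Bichon's universal cosovereign Hopf algebras (\cite{Bic01}). The next lemma explains the two trace conditions in the theorem.

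\begin{lemma}\label{lem:trace}
Every bi-invertible $U\in M_d(B)$ satisfies $\Tr(U\delta(U)Q)=0=\Tr(Q^{-1}\delta(U)U)$.
\end{lemma}

\begin{proof}
The $(k,k)$ entries of $U^t(U^t)^{-1}=I=(U^t)^{-1}U^t$ give $\sum_jU_{jk}U^\sharp_{kj}=1=\sum_jU^\sharp_{jk}U_{kj}$. Therefore
\begin{align*}
\Tr(U\delta(U)Q)&=\sum_{j,k}U_{jk}Q_kU^\sharp_{kj}-\Tr Q=0,\\
\Tr(Q^{-1}\delta(U)U)&=\sum_{j,k}U^\sharp_{jk}Q_k^{-1}U_{kj}-\Tr Q^{-1}=0.\qedhere
\end{align*}
\end{proof}

\subsection*{Cohomology groups and square-zero extensions}

A linear map $c:A\ot A\to\C$ is a \emph{$2$-cocycle} if
\begin{equation}\label{eq:cocycle}
c(ab\ot g)+c(a\ot b)\e(g)=c(a\ot bg)+\e(a)c(b\ot g),\qquad a,b,g\in A.
\end{equation}
It is a \emph{coboundary} if $c=\partial\psi$ for some linear $\psi:A\to\C$, where
\[\partial\psi(a\ot b)=\e(a)\psi(b)-\psi(ab)+\psi(a)\e(b).\]
The space of $2$-cocycles modulo coboundaries is $H^2(U_Q^+)$. Subtracting $c(1\ot1)\partial\e$, we see that each class contains a \emph{normalised} cocycle, one with $c(1\ot1)=0$. By \eqref{eq:cocycle} such a cocycle vanishes on $1\ot A$ and on $A\ot1$. We write $Z$ for the space of normalised $2$-cocycles.

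For $c\in Z$ let $A_c$ be the vector space $A\oplus\C z$ with the product
\[ (a+\lambda z)(b+\mu z)=ab+\big(c(a\ot b)+\e(a)\mu+\lambda\e(b)\big)z.\]
This product is associative by \eqref{eq:cocycle} and has unit $1$, and the projection $A_c\to A$ is a homomorphism. Comparing coefficients of $z$, we see that a linear section $a\mapsto a-\psi(a)z$ of the projection is a homomorphism precisely when $c=\partial\psi$. Thus \emph{$c$ is a coboundary if and only if $A_c\to A$ has a homomorphic section}.

\section{The second cohomology group of $U_Q^+$}\label{sec:main}

\subsection*{The defect map}

Fix $c\in Z$. For an invertible $v\in M_d(A)$ with $\e(v)=I$ define $c[v]\in M_d(\C)$ by $c[v]_{jk}=\sum_lc\big(v_{jl}\ot(v^{-1})_{lk}\big)$. If $L,L'\in M_d(\C)$, then in $M_d(A_c)$ we have
\[ (v+Lz)(v^{-1}+L'z)=I+(c[v]+L+L')z,\]
where $v^{-1}$ is the inverse in $M_d(A)$. So $v+Lz$ has the right inverse $v^{-1}-(c[v]+L)z$. In the same way it has a left inverse, and hence it is invertible. Apply this to $u+Lz$ and to its transpose $u^t+L^tz$. Since $\delta(u)=0$ in $M_d(A)$, we find that $u+Lz$ is bi-invertible with
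\begin{equation}\label{eq:lift}
\delta(u+Lz)=\big(D(c)+L-QLQ^{-1}\big)z,\qquad\text{where } D(c):=c[u]-Q\,c[u^t]^t\,Q^{-1}.
\end{equation}

\begin{defin}
Let $P$ be the projection of $M_d(\C)$ onto the commutant of $Q$ which erases the entries $(j,k)$ with $Q_j\neq Q_k$. The \emph{defect map} is the linear map $\Delta:Z\to M_d(\C)$ given by $\Delta(c)=P(D(c))$.
\end{defin}

\begin{prop}\label{prop:inj}
A cocycle $c\in Z$ is a coboundary if and only if $\Delta(c)=0$. Moreover, $\Delta(Z)\subset sl_Q(d)$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:univ}, homomorphic sections of $A_c\to A$ correspond to matrices $L\in M_d(\C)$ with $\delta(u+Lz)=0$. The map $L\mapsto L-QLQ^{-1}$ multiplies the entry $(j,k)$ by $1-Q_j/Q_k$, so its range is $\ker P$. By \eqref{eq:lift}, such a section therefore exists if and only if $P(D(c))=0$.

Now take $U=u+0z\in M_d(A_c)$. Then $\delta(U)=D(c)z$, and multiplying this matrix by $U$ on either side does not change it, as $\e(u)=I$. Lemma \ref{lem:trace} gives $\Tr(D(c)Q)=\Tr(D(c)Q^{-1})=0$. These traces involve only the diagonal of $D(c)$, which $P$ preserves.
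\end{proof}

\subsection*{Defects arising from triangular matrices}

Let $m\geq3$ and let $T_m$ be the algebra of upper triangular complex $m\times m$ matrices, with matrix units $e_{rs}$. We display
\[ U=\sum_{r\leq s}U^{(r,s)}\ot e_{rs}\in M_d(\C)\ot T_m=M_d(T_m)\]
as an $m\times m$ array of blocks $U^{(r,s)}\in M_d(\C)$. In this picture $U\mapsto U^t$ transposes each block \emph{without moving it}, and conjugation by $Q$ also acts block by block.

Suppose that each diagonal block $U^{(r,r)}$ has an inverse $V_r$. Back substitution shows that $U$ is invertible and
\begin{equation}\label{eq:inverse}
(U^{-1})^{(r,s)}=\sum_{l\geq 0}\ \sum_{r=r_0<\cdots<r_l=s}(-1)^l\,V_{r_0}U^{(r_0,r_1)}V_{r_1}\cdots U^{(r_{l-1},r_l)}V_{r_l}.
\end{equation}
Applying this to $U^t$ and transposing back, we see that $U$ is bi-invertible and that \emph{$U^\sharp$ is given by the same formula with every product written in the reverse order}.

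\begin{lemma}\label{lem:corner}
Let $U\in M_d(T_m)$ have invertible diagonal blocks, with $U^{(1,1)}=U^{(m,m)}=I$ and $U^{(1,m)}=0$. If $\delta(U)=D\ot e_{1m}$ for a matrix $D$ commuting with $Q$, then $D\in\Delta(Z)$.
\end{lemma}

\begin{proof}
Put $e=e_{1m}$. For $t\in T_m$ we have $te=t_{11}e$ and $et=t_{mm}e$, so $\C e$ is an ideal of square zero. By Lemma \ref{lem:univ}, the image of $U$ modulo this ideal defines a homomorphism $A\to T_m/\C e$. Let $\sigma:A\to T_m$ be its linear lift with vanishing $(1,m)$ entry, so that $\sigma(1)=1$ and $\sigma(u)=U$. The characters $a\mapsto\sigma(a)_{11}$ and $a\mapsto\sigma(a)_{mm}$ send $u$ to $I$, so both equal $\e$. Thus $\sigma(a)e=e\sigma(a)=\e(a)e$.

Define $c:A\ot A\to\C$ by
\[\sigma(a)\sigma(b)=\sigma(ab)+c(a\ot b)e.\]
Expanding $\sigma(a)\sigma(b)\sigma(g)$ in two ways gives \eqref{eq:cocycle}, so $c\in Z$. The map $a+\lambda z\mapsto\sigma(a)+\lambda e$ is a homomorphism $A_c\to T_m$ taking $u+0z$ to $U$. It therefore takes $\delta(u+0z)=D(c)z$ to $\delta(U)=D\ot e$. Hence $D(c)=D$ and $\Delta(c)=D$.
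\end{proof}

We apply the lemma twice, first with $m=3$.

\begin{prop}\label{prop:three}
If $X,Y\in M_d(\C)$ commute with $Q$, then $XY-YX\in\Delta(Z)$.
\end{prop}

\begin{proof}
We have
\[
U=\begin{pmatrix}I&Y&0\\0&I&X\\0&0&I\end{pmatrix},\qquad
U^{-1}=\begin{pmatrix}I&-Y&YX\\0&I&-X\\0&0&I\end{pmatrix},\qquad
U^\sharp=\begin{pmatrix}I&-Y&XY\\0&I&-X\\0&0&I\end{pmatrix}.
\]
All blocks commute with $Q$, so $\delta(U)=(XY-YX)\ot e_{13}$ and Lemma \ref{lem:corner} applies.
\end{proof}

These commutators have trace zero on each eigenspace of $Q$. To link different eigenspaces we take $m=4$ and replace the pair $Y,X$ by the cycle $E_{12},E_{23},E_{31}$, whose product is $E_{11}$ in this order and $0$ in the reverse order. The other blocks are chosen so that $\delta(U)$ vanishes outside the corner. To state the outcome, put
\[ F_k=\frac{Q_kE_{kk}-E_{11}}{Q_k^2-1},\qquad k=2,\ldots,n.\]
The denominators are non-zero, as $Q_k>0$ and $Q_k\neq Q_1=1$.

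\begin{prop}\label{prop:four}
If $3\leq k\leq n$, then $F_k-F_2\in\Delta(Z)$.
\end{prop}

\begin{proof}
After relabelling we may take $k=3$. Write $p=Q_2$, $q=Q_3$ and set
\begin{gather*}
R=\diag(1,p^{-1},p^{-2},1,\ldots,1),\qquad S=\diag(1,q^2,q,1,\ldots,1),\\
x=(q-q^{-1})^{-1},\qquad y=(p^{-1}-p)^{-1}.
\end{gather*}
Consider the matrix
\[
U=\begin{pmatrix}
I&E_{12}&xE_{13}&0\\
0&R^{-1}&\frac pqE_{23}&yE_{21}\\
0&0&S^{-1}&E_{31}\\
0&0&0&I
\end{pmatrix}.
\]
Formula \eqref{eq:inverse} and its reversed version give
\begin{align*}
U^{-1}&=\begin{pmatrix}
I&-\frac1pE_{12}&(1-qx)E_{13}&(qx+\frac yp-1)E_{11}\\[2pt]
0&R&-E_{23}&(1-\frac yp)E_{21}\\[2pt]
0&0&S&-qE_{31}\\
0&0&0&I
\end{pmatrix},\\[6pt]
U^\sharp&=\begin{pmatrix}
I&-E_{12}&-xE_{13}&xE_{33}+yE_{22}\\[2pt]
0&R&-\frac qpE_{23}&-yE_{21}\\[2pt]
0&0&S&-E_{31}\\
0&0&0&I
\end{pmatrix}.
\end{align*}
Conjugation by $Q$ fixes diagonal matrices and multiplies $E_{12},E_{23},E_{31}$ by $\frac1p,\frac pq,q$ respectively. So $QU^\sharp Q^{-1}$ and $U^{-1}$ agree on the diagonal and on the first superdiagonal. They agree on the second superdiagonal because $-\frac xq=1-qx$ and $-py=1-\frac yp$. Hence $\delta(U)=D\ot e_{14}$, where
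\[
D=xE_{33}+yE_{22}+\Big(1-qx-\frac yp\Big)E_{11}
=x\Big(E_{33}-\frac1qE_{11}\Big)+y\Big(E_{22}-\frac1pE_{11}\Big)=F_3-F_2.
\]
Lemma \ref{lem:corner} completes the proof.
\end{proof}

\subsection*{The main result}

It remains to check that the defects found above span $sl_Q(d)$.

\begin{thm}
For every $d\in\N$ and every strictly positive $Q\in M_d(\C)$, the defect map induces an isomorphism $H^2(U_Q^+)\simeq sl_Q(d)$.
\end{thm}

\begin{proof}
By Proposition \ref{prop:inj} we have $H^2(U_Q^+)\simeq\Delta(Z)\subset sl_Q(d)$. Let $D\in sl_Q(d)$; we must show that $D\in\Delta(Z)$.

Whenever $j\neq k$ and $Q_j=Q_k$, Proposition \ref{prop:three} shows that $\Delta(Z)$ contains $E_{jk}=[E_{jj},E_{jk}]$ and $E_{jj}-E_{kk}=[E_{jk},E_{kj}]$. Subtracting a linear combination of these matrices, we may assume that $D$ lies in the span of $E_{11},\ldots,E_{nn}$. Then $D=t_1E_{11}+\sum_{k=2}^nt_kF_k$ for some scalars $t_k$. Since
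\[\Tr(F_kQ^{-1})=0,\qquad\Tr(F_kQ)=1,\]
the two trace conditions on $D$ give $t_1=0$ and $\sum_{k=2}^nt_k=0$. Thus $D=\sum_{k=3}^nt_k(F_k-F_2)$, the sum being empty if $n\leq2$. By Proposition \ref{prop:four}, $D\in\Delta(Z)$.
\end{proof}

\begin{remark}
The cocycle in Lemma \ref{lem:corner} is explicit:
\[c(a\ot b)=\sum_{1<r<m}\sigma(a)_{1r}\,\sigma(b)_{rm}.\]
It is a cup product of two $1$-cocycles associated with the module $a\mapsto(\sigma(a)_{rs})_{1<r,s<m}$. So $H^2(U_Q^+)$ is spanned by cup products through modules of dimension at most two. By \cite[Proposition 4.7]{DFKS23}, finite-dimensional $^*$-representations do not suffice for this when $n\geq3$. There is no conflict: in the two-dimensional module arising from Proposition \ref{prop:four} the element $u_{23}^*$ acts as zero and $u_{23}$ does not, so no inner product makes it a $^*$-representation.
\end{remark}

\begin{remark}
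For $Q=\diag(1,p,p^2)$ with $p>0$, $p\neq1$, the simplest case excluded in \cite{DFKS23}, the cocycle of Proposition \ref{prop:four} has defect $\frac{p^2}{p^4-1}\diag(1,-p-p^{-1},1)$, and its class spans $H^2(U_Q^+)\simeq\C$.
\end{remark}

\end{document}
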